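\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\ip}[1]{\langle#1\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Blow-up rate for the 3D Zakharov system]{An elementary proof of the
lower bound on the blow-up rate for the Zakharov system in $\R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{35Q55}
\keywords{Zakharov system, blow-up rate, Strichartz estimate, normal form}

\begin{document}

\begin{abstract}
Colliander, Czubak and Sulem proved that if a solution of the scalar Zakharov
system in $\R^3$ blows up at time $t^*$ in
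$H^{\ell+1/2}\times H^\ell\times H^{\ell-1}$, $0\le\ell\le1$, then its norm
exceeds $c(t^*-t)^{-\theta}$ for every $\theta<\frac14(1+2\ell)$. We give a
short proof based on the inequalities of H\"older and Bernstein, the energy
inequality for the wave equation, and one non-endpoint Strichartz estimate.
It reaches $\theta=\frac14(1+2\ell)$ when $\ell<1$, and loses only the square
root of a logarithm when $\ell=1$.
\end{abstract}

\maketitle

\section{Introduction}

Langmuir waves in a plasma are modelled by the Zakharov system \cite{Z72},
whose scalar version reads
\begin{align}
i\partial_t\psi+\Delta\psi&=n\psi,\label{z1}\\
\partial_{tt}n-\Delta n&=\Delta|\psi|^2.\label{z2}
\end{align}
The unknowns are the envelope $\psi(x,t)\in\C$ of the electric field and the
ion density perturbation $n(x,t)\in\R$. We take $x\in\R^3$ and measure
$(\psi,n,n_t)$ in $H_\ell=H^{\ell+1/2}\times H^\ell\times H^{\ell-1}$ by
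\[
A(t)=\norm{\psi(t)}_{H^{\ell+1/2}}+\norm{n(t)}_{H^\ell}
+\norm{n_t(t)}_{H^{\ell-1}}.
\]

The Cauchy problem has been studied at many levels of regularity; see for
instance \cite{OT92,BC96,GTV97,BH11}. For data in $H_\ell$, $\ell\ge0$,
Ginibre, Tsutsumi and Velo \cite{GTV97} constructed a solution that is
continuous in $H_\ell$ on a maximal interval $[0,t^*)$. It \emph{blows up} in
$H_\ell$ if $t^*<\infty$ and $A$ is unbounded on $[0,t^*)$.

In two dimensions, Glangetas and Merle \cite{GM94} constructed self-similar
singular solutions, and Merle \cite{M96} showed that no solution blows up more
slowly in the energy space. In three dimensions, finite time blow-up was
established only recently. Yin \cite{Y26} constructed asymptotically
self-similar solutions, and Liu \cite{L26} proved that regular radial solutions
of negative energy blow up.

The three-dimensional lower bound $A(t)>c(t^*-t)^{-\theta}$, for
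$0\le\ell\le1$ and all $\theta<\frac14(1+2\ell)$, is due to Colliander, Czubak
and Sulem \cite{CCS13}; see also the survey \cite{ChCS}. Their proof takes
place in Bourgain spaces. It applies the general trilinear estimate
\cite[Lemma 3.2]{GTV97} with eight sets of parameters and follows the power of
the time through each of them. The purpose of this note is to obtain their
theorem, in a slightly sharper form, by a direct a priori estimate.

\begin{theorem}\label{main}
Let $0\le\ell\le1$, and suppose that a solution of \eqref{z1}--\eqref{z2} with
data in $H_\ell$ blows up in $H_\ell$ at time $t^*<\infty$. There is $c>0$,
depending only on $\ell$, such that for all $t\in[0,t^*)$ with $t^*-t\le1$,
\begin{equation}\label{rate}
A(t)>
\begin{cases}
c\,(t^*-t)^{-\frac14(1+2\ell)},&0\le\ell<1,\\[2pt]
c\,(t^*-t)^{-\frac34}\bigl(1+|\log(t^*-t)|\bigr)^{-\frac12},&\ell=1.
\end{cases}
\end{equation}
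If $c$ may also depend on $t^*$, then \eqref{rate} holds on all of $[0,t^*)$.
\end{theorem}

The difficulty is that each equation loses half a derivative when a high
frequency $N$ meets a low frequency part of $\psi$. In these interactions only
one factor oscillates at the Schr\"odinger rate $N^2$, so the loss can be
repaired by inverting the Laplacian. This is a normal form in the sense of
Shatah \cite{S85}. Normal forms were applied to the Zakharov system by Guo and
Nakanishi \cite{GN14} and in \cite{BGHN15}. The closest work is that of Chen
and Wu \cite{ChW}, who prove local wellposedness in this way with the same
Strichartz exponents as ours, but do not quantify the existence time.

These papers divide by the full resonance function, which produces bilinear
Fourier multipliers. We divide only by $\Delta$, in the spirit of Ozawa and
Tsutsumi \cite{OT92}, who trade $\Delta\psi$ for $\partial_t\psi$. Every
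nonlinear term then remains an ordinary product. Splitting frequencies at
$(t^*-t)^{-1/2}$ gives the right power of the time, and makes the nonlinear
estimates the same for all $\ell$.

\begin{remark}
No estimate from \cite{GTV97} or \cite{CCS13} is used. The local theory serves
only to specify which solution is meant. We prove \eqref{rate} for every
solution in $C([0,t^*);H_\ell)$ that blows up and for which the norm
\eqref{B} below is locally finite.
\end{remark}

\begin{remark}
We make no claim of optimality. The solutions of \cite{Y26} satisfy
$\norm{n(t)}_{L^2}\gtrsim(t^*-t)^{-1/3}$, whereas \eqref{rate} has the exponent
$1/4$ for $\ell=0$.
\end{remark}

Section 2 collects the linear estimates. Section 3 bounds each dyadic piece of
the solution. Section 4 sums these bounds and passes from existence time to
blow-up rate, following Weissler \cite{W81} and Cazenave and Weissler
\cite{CW90}, as in \cite{CCS13}.

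\section{Preliminary estimates}

The letters $K,M,N,\lambda$ denote elements of $\{1,2,4,\dots\}$, and implicit
constants depend only on $\ell$. Fix a smooth, real, radial function $\chi$
equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. Let $P_{\le s}$ be the
Fourier multiplier $\chi(\xi/s)$ if $s\ge1$, and $0$ if $s<1$. Put
\[
P_{>s}=1-P_{\le s},\qquad P_N=P_{\le N}-P_{\le N/2},\qquad
P_{\sim N}=\sum_{N/4\le M\le4N}P_M,
\]
and write $f_N=P_Nf$, $f_{\le N}=P_{\le N}f$, and so on. The \emph{spectrum}
of a function is the support of its Fourier transform in $x$.

Let $I=[t_0,t_1]$ have length at most $1$, and write $L^qL^r$ for
$L^q(I;L^r(\R^3))$. We use one space for solutions, one for forcing terms and
one for coefficients:
\[
S=L^\infty L^2\cap L^{8/3}L^4,\quad S^*=L^1L^2+L^{8/5}L^{4/3},\quad
Y=L^1L^\infty+L^{8/5}L^4.
\]
H\"older's inequality gives
\begin{equation}\label{holder}
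\begin{gathered}
\norm{fg}_{L^1L^2}\le\norm f_Y\norm g_S,\qquad
\norm{fg}_{S^*}\le\norm f_Y\norm g_{L^\infty L^2},\\
\norm f_Y\le|I|^{1/4}\norm f_S.
\end{gathered}
\end{equation}
Convolution with an integrable function of $x$ is bounded on all these spaces.
Hence the projections above have norm $O(1)$ and $\Delta P_N$ has norm
$O(N^2)$. Likewise, $\Delta^{-1}$ has norm $O(N^{-2})$ on functions with
spectrum in $N/8\le|\xi|\le8N$. Bernstein's inequality
$\norm{f_{\le N}}_{L^r}\lesssim N^{3/p-3/r}\norm f_{L^p}$, $p\le r$, yields in
particular
\begin{equation}\label{bern}
\norm{f_{\le N}}_Y\lesssim N^{3/2}\norm f_{S^*}.
\end{equation}
The only dispersive input is the classical Strichartz estimate
\cite[Theorem 2.3.3]{C03}
\begin{equation}\label{str}
\norm u_S\lesssim\norm{u(t_0)}_{L^2}+\norm{(i\partial_t+\Delta)u}_{S^*}.
\end{equation}

\begin{lemma}\label{linear}
{\rm(i)} If $(i\partial_t+\Delta)u=R+F$, and $F$ has spectrum in
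$N/2\le|\xi|\le2N$, then
\[
\norm u_S\lesssim\norm{u(t_0)}_{L^2}+\norm R_{S^*}
+N^{-2}\bigl(\norm F_S+\norm{\partial_tF}_{S^*}\bigr).
\]
{\rm(ii)} If $v_{tt}-\Delta v=\Delta(\partial_tG+H)$, and $G,H$ have spectrum
in $|\xi|\le2N$, then
\begin{align*}
\norm v_{L^\infty L^2}+\norm{v_t}_{L^\infty H^{-1}}
&\lesssim\norm{v(t_0)}_{L^2}+\norm{v_t(t_0)}_{H^{-1}}+N\norm H_{L^1L^2}\\
&\quad+N\norm G_{L^\infty L^2}+N^2\norm G_{L^1L^2}.
\end{align*}
\end{lemma}

\begin{proof}
For (i), apply \eqref{str} to $u-\Delta^{-1}F$, whose forcing term is
$R-i\Delta^{-1}\partial_tF$. For (ii), the pair $(v,w)=(v,v_t-\Delta G)$ solves
$v_t=w+\Delta G$, $w_t=\Delta v+\Delta H$. The free wave group is uniformly
bounded on $L^2\times H^{-1}$ for times at most $1$, so Duhamel's formula gives
the claim.
\end{proof}

For a solution of \eqref{z1}--\eqref{z2} and $I\subset[0,t^*)$, define
\begin{equation}\label{B}
\begin{gathered}
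x_N=N^{1/2}\norm{\psi_N}_S+\norm{n_N}_{L^\infty L^2}
+\norm{\partial_tn_N}_{L^\infty H^{-1}},\\
B=\Bigl(\sum_NN^{2\ell}x_N^2\Bigr)^{1/2}.
\end{gathered}
\end{equation}
Let $x_N^0=N^{1/2}\norm{\psi_N(t_0)}_{L^2}+\norm{n_N(t_0)}_{L^2}
+\norm{\partial_tn_N(t_0)}_{H^{-1}}$ be the value of $x_N$ when $t_1=t_0$. By
Plancherel's theorem,
\begin{equation}\label{AB}
A(t_1)\lesssim B,\qquad
\Bigl(\sum_NN^{2\ell}(x_N^0)^2\Bigr)^{1/2}\lesssim A(t_0).
\end{equation}

The norm $B$ is finite for the solutions of \cite{GTV97,CCS13}. Indeed, they
lie locally in Bourgain spaces of index $b>1/2$. This means that, locally in
time,
\[
\psi=\int e^{it\tau}e^{it\Delta}f(\tau)\,d\tau,\qquad
n+i\ip\nabla^{-1}n_t=\int e^{it\tau}e^{-it\ip\nabla}g(\tau)\,d\tau,
\]
with $\ip\tau^b(f,g)\in L^2(\R;H^{\ell+1/2}\times H^\ell)$. By \eqref{str} and
the Cauchy--Schwarz inequality in $\tau$, $x_N$ is at most a constant times
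$\norm{\ip\tau^b(N^{1/2}f_N,g_N)}_{L^2_{\tau,x}}$, and so $B<\infty$.

Each $x_N$ is continuous and nondecreasing in $t_1$, so $B$ is continuous in
$t_1$ by dominated convergence. Finally, $n\psi$ and $|\psi|^2$ are continuous
in $L^{6/5}$ and $L^{3/2}$ respectively. Thus $\psi_N$, $n_N$ and
$\partial_tn_N$ are $C^1$ in time with values in $L^2\cap L^\infty$, which
justifies the computations below.

\section{Nonlinear estimates}

Fix $\lambda$ with $|I|\le\lambda^{-2}$, and set
\begin{equation}\label{mu}
\eps=\mu B,\qquad
\mu=\begin{cases}\lambda^{-\ell-1/2},&0\le\ell<1,\\
\lambda^{-3/2}(1+\log_2\lambda)^{1/2},&\ell=1.\end{cases}
\end{equation}
We assume throughout this section that $\eps\le1$. The inequalities of
Bernstein, Cauchy--Schwarz and Plancherel give
\begin{equation}\label{basic}
\begin{aligned}
\norm{n_{\le\lambda}}_{L^\infty L^\infty}
&\lesssim\textstyle\sum_{M\le\lambda}M^{3/2}x_M\lesssim\eps\lambda^2,\\
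\norm{\psi_{\le\lambda}}_{L^\infty L^\infty}
&\lesssim\textstyle\sum_{M\le\lambda}Mx_M\lesssim\eps\lambda^{3/2},\\
\norm{n_{>\lambda}}_{L^\infty L^2}
&\lesssim\lambda^{-\ell}B\le\eps\lambda^{1/2},\\
\norm{\psi_M}_S&\le M^{-\ell-1/2}B\le\eps(\lambda/M)^{1/2}
\qquad(M>\lambda).
\end{aligned}
\end{equation}
The second line is the source of the logarithm when $\ell=1$. The exponent
$\ell$ plays no further role in this section.

We first bound the factors that will act as coefficients.

\begin{lemma}\label{coef}
For all $M$, all $K\ge\lambda$ and $2\le q\le\infty$,
\begin{gather}
\norm{nf}_{S^*}\lesssim\eps\norm f_S,\label{c1}\\
\norm\psi_Y\lesssim\eps\lambda^{-1/2},\qquad
\norm{\psi_M}_Y\lesssim\eps M^{-1/2},\label{c2}\\
\norm{\psi_{\le K}}_{L^qL^\infty}\lesssim\eps K^{3/2-2/q},\label{c3}\\
\norm{\partial_t\psi_{\le K}}_Y\lesssim\eps K^{3/2}.\label{c4}
\end{gather}
\end{lemma}

\begin{proof}
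We use \eqref{holder}, \eqref{basic} and $|I|\le\lambda^{-2}$ throughout. First,
\[
\norm{nf}_{S^*}\le\norm{n_{\le\lambda}}_{L^1L^\infty}\norm f_S
+\norm{n_{>\lambda}}_{L^\infty L^2}\norm f_Y\lesssim\eps\norm f_S.
\]

Next, $\norm{\psi_{\le\lambda}}_{L^1L^\infty}\lesssim\eps\lambda^{-1/2}$, while
$\norm{\psi_M}_Y\le\lambda^{-1/2}\norm{\psi_M}_S\le\eps M^{-1/2}$ for
$M>\lambda$. Summing gives the first bound in \eqref{c2}, and that bound
implies the second one for $M\le\lambda$.

For \eqref{c3} it suffices, by interpolation, to take $q=2$ and $q=\infty$. The
part $\psi_{\le\lambda}$ is covered by \eqref{basic}. For $M>\lambda$,
Bernstein's inequality gives
$\norm{\psi_M}_{L^\infty L^\infty}\lesssim\eps M^{3/2}$ and
\[
\norm{\psi_M}_{L^2L^\infty}\lesssim|I|^{1/8}M^{3/4}\norm{\psi_M}_{L^{8/3}L^4}
\le\eps(\lambda M)^{1/4}\le\eps M^{1/2}.
\]
Now sum over $\lambda<M\le K$.

Lastly, $\partial_t\psi_{\le K}=i\Delta\psi_{\le K}-i(n\psi)_{\le K}$. By
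\eqref{c2}, the first term has $Y$ norm
$\lesssim\sum_{M\le K}\eps M^{3/2}\lesssim\eps K^{3/2}$. The second is bounded
by \eqref{bern} together with
\[
\norm{n_{>\lambda}\psi}_{S^*}+\norm{n_{\le\lambda}\psi_{>\lambda}}_{L^1L^2}
\lesssim\eps^2,\qquad
\norm{n_{\le\lambda}\psi_{\le\lambda}}_{L^1L^\infty}
\lesssim\eps^2\lambda^{3/2}.\qedhere
\]
\end{proof}

To account for neighbouring frequencies we use a frequency envelope, as in
\cite{T01}:
\[
X_N=\sum_M\min\bigl\{(N/M)^{1/2},(M/N)^2\bigr\}\,x_M.
\]
Directly from the definition, $X_M\lesssim X_N$ for $N/4\le M\le4N$, and
\begin{equation}\label{env}
\begin{gathered}
\norm{\psi_{>N/8}}_S+\norm{\psi_{\sim N}}_S\lesssim N^{-1/2}X_N,\\
\norm{n_{\sim N}}_{L^\infty L^2}+N^{-1}\norm{\partial_tn_{\sim N}}_{L^\infty L^2}
\lesssim X_N.
\end{gathered}
\end{equation}

\begin{proposition}\label{dyadic}
For every $N$ we have $x_N\lesssim x_N^0+\eps X_N$.
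\end{proposition}

\begin{proof}
Let $h=\psi_{\le N/8}$. Its spectrum lies in $|\xi|\le N/4$, and $h=0$ if
$N<8$. Hence $P_N(fh)=P_N(f_{\sim N}h)$ and $P_N|h|^2=0$, and the system becomes
\[
(i\partial_t+\Delta)\psi_N=R_N+F_N,\qquad
(\partial_{tt}-\Delta)n_N=\Delta(Q+D),
\]
where
\begin{align*}
R_N&=P_N(n\psi_{>N/8}),&F_N&=P_N(n_{\sim N}h),\\
Q&=P_N|\psi_{>N/8}|^2,&D&=2P_N\re(\psi_{\sim N}\bar h).
\end{align*}
By \eqref{c2}, $\norm{\psi_{>N/8}}_Y\lesssim\eps N^{-1/2}$ and
$\norm h_Y\lesssim\eps\lambda^{-1/2}\le\eps$. So \eqref{c1}, \eqref{holder} and
\eqref{env} give
\begin{equation}\label{easy}
N^{1/2}\norm{R_N}_{S^*}+N\norm Q_{L^1L^2}\lesssim\eps X_N,
\end{equation}
and also
\[
N^{1/2}\norm{F_N}_{S^*}+N\norm D_{L^1L^2}\lesssim\eps(N/\lambda)^{1/2}X_N.
\]
For $N<32\lambda$, the proposition follows from \eqref{str} and
Lemma \ref{linear}(ii) with $G=0$. From now on, let $N\ge32\lambda$.

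\smallskip
\emph{The Schr\"odinger equation.} By \eqref{c3} and \eqref{env},
\begin{equation}\label{F}
\norm{F_M}_{L^qL^2}\lesssim\eps M^{3/2-2/q}X_M
\qquad(M\ge8\lambda,\ 2\le q\le\infty).
\end{equation}
Bernstein's inequality, \eqref{holder} and \eqref{c4} then give
\begin{align*}
\norm{F_N}_S&\lesssim\norm{F_N}_{L^\infty L^2}+N^{3/4}\norm{F_N}_{L^{8/3}L^2}
\lesssim\eps N^{3/2}X_N,\\
\norm{\partial_tF_N}_{S^*}&\lesssim\norm h_Y\,NX_N+\norm{\partial_th}_Y\,X_N
\lesssim\eps N^{3/2}X_N.
\end{align*}
By Lemma \ref{linear}(i) and \eqref{easy},
$N^{1/2}\norm{\psi_N}_S\lesssim x_N^0+\eps X_N$.

\smallskip
\emph{The wave equation.} Put $g=\Delta^{-1}\psi_{\sim N}$, so that
$\norm g_S\lesssim N^{-5/2}X_N$. Equation \eqref{z1} says that
$\psi_{\sim N}=-i\partial_tg+\Delta^{-1}(n\psi)_{\sim N}$. Substituting this in
$D$, we find $D=\partial_tG+E_1+E_2$, where
\begin{gather*}
G=2P_N\im(g\bar h),\qquad E_1=-2P_N\im(g\,\partial_t\bar h),\\
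E_2=2P_N\re\bigl(\bar h\,\Delta^{-1}(n\psi)_{\sim N}\bigr).
\end{gather*}
By \eqref{holder}, \eqref{c3} and \eqref{c4},
\begin{multline*}
N\norm G_{L^\infty L^2}+N^2\norm G_{L^1L^2}+N\norm{E_1}_{L^1L^2}\\
\lesssim\bigl(N\norm h_{L^\infty L^\infty}+N^2\norm h_Y
+N\norm{\partial_th}_Y\bigr)\norm g_S\lesssim\eps X_N.
\end{multline*}
For $E_2$, note that $(n\psi)_{\sim N}$ is the sum of the terms $R_M+F_M$ with
$N/4\le M\le4N$, which have already been estimated. Bernstein's inequality from
$L^{4/3}$ to $L^2$, \eqref{c3}, \eqref{easy} and \eqref{F} give
\begin{align*}
\norm{\bar h\,\Delta^{-1}R_M}_{L^1L^2}
&\lesssim N^{-2}\bigl(\norm h_{L^\infty L^\infty}
+N^{3/4}\norm h_{L^{8/3}L^\infty}\bigr)\norm{R_M}_{S^*}\\
&\lesssim\eps^2N^{-1}X_N,\\
\norm{\bar h\,\Delta^{-1}F_M}_{L^1L^2}
&\lesssim N^{-2}\norm h_{L^2L^\infty}\norm{F_M}_{L^2L^2}
\lesssim\eps^2N^{-1}X_N.
\end{align*}
Thus $N\norm{E_2}_{L^1L^2}\lesssim\eps X_N$. Lemma \ref{linear}(ii) with
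$H=Q+E_1+E_2$ bounds the remaining two terms of $x_N$.
\end{proof}

\section{Lower bound for the blow-up rate}

Since $0\le\ell\le1$, the kernel in
\[
N^\ell X_N=\sum_M\min\bigl\{(N/M)^{\ell+1/2},(M/N)^{2-\ell}\bigr\}\,M^\ell x_M
\]
decays geometrically away from $M=N$. Young's inequality for sequences gives
$\sum N^{2\ell}X_N^2\lesssim B^2$. By Proposition \ref{dyadic} and \eqref{AB},
there is therefore $C_0\ge1$, depending only on $\ell$, such that
\begin{equation}\label{apriori}
B\le C_0A(t_0)+C_0\mu B^2
\qquad\text{whenever }t_1-t_0\le\lambda^{-2}\text{ and }\mu B\le1.
\end{equation}
We take $C_0$ large enough that also $B\le C_0A(t_0)$ when $t_1=t_0$.

Let $\delta=1/(8C_0^2)$, and suppose that $A(t_0)\le a$ with
$0<a\le\delta/\mu$. The continuous function $B$ of $t_1$ starts below $4C_0a$.
It cannot reach that value while $t_1-t_0\le\lambda^{-2}$: we would then have
$C_0\mu B\le1/2$, and \eqref{apriori} would give $B\le2C_0a$. By \eqref{AB},
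there is thus $C_1\ge1$, depending only on $\ell$, such that
\begin{equation}\label{lifespan}
A(t_0)\le a\le\delta/\mu\quad\Longrightarrow\quad
A\le C_1a\ \text{ on }[t_0,t_0+\lambda^{-2}]\cap[0,t^*).
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $t^*-t_0\le1$, and choose $\lambda$ with
\[
\tfrac12(t^*-t_0)^{-1/2}<\lambda\le(t^*-t_0)^{-1/2}.
\]
The interval in \eqref{lifespan} is then $[t_0,t^*)$, on which $A$ is
unbounded. Hence $A(t_0)>\delta/\mu$. In view of \eqref{mu}, this is
\eqref{rate}.

For earlier times, take $\lambda=1$, so that $\mu=1$, and let $j$ be the least
integer with $j\ge t^*$. If $A(t_0)\le\delta C_1^{-j}$, then at most $j$
applications of \eqref{lifespan} would bound $A$ on $[t_0,t^*)$. Hence
$A(t_0)>\delta C_1^{-j}$. This gives \eqref{rate} for $t^*-t_0>1$, with a
constant depending only on $\ell$ and $t^*$.
\end{proof}

\end{document}
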